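\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\ep}{{\varepsilon}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{On the Sharp Relation Between the Smallest Eigenvalue and Expansion of Cayley Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected non-bipartite Cayley graph, or more generally a vertex-transitive graph, with $n$ vertices, degree $d$, vertex expansion $h_{out}$ and smallest normalized adjacency eigenvalue $\lambda_n$. Moorman, Ralli and Tetali proved for Cayley graphs that $1+\lambda_n\ge ch_{out}^2/d^2$, and later work identified $h_{out}^2/d$ as the correct order. We find the exact bound for all $h_{out}$ below an absolute constant:
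$$1+\lambda_n\ \ge\ \frac4d\,\sin^2\Big(\frac{\pi}{4}\cdot\frac{\lfloor n/2\rfloor}{n}\,h_{out}\Big).$$
In every degree, equality holds for infinitely many graphs. For Cayley graphs of abelian, dihedral and large symmetric groups no restriction on $h_{out}$ is needed. For the edge expansion $h$ we prove $1+\lambda_n\ge\min\{2/d,\,h^2/2\}$. Here the constant $1/2$ is optimal, and it improves to $\pi^2/8-o(1)$ as $h\to0$, which is again optimal.
\end{abstract}

\section{Introduction}

The normalized adjacency matrix of a connected regular graph has eigenvalues $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_n\ge-1$. Cheeger inequalities bound $1-\lambda_2$ from below in terms of expansion. In general, expansion gives no such control of $\mu:=1+\lambda_n$, but Breuillard, Green, Guralnick and Tao (\cite{BGGT}, Proposition E.1) discovered that it does for non-bipartite Cayley graphs. Biswas \cite{Biswas} and Biswas and Saha \cite{BS} gave bounds of order $h_{out}^4/d^8$. Moorman, Ralli and Tetali (\cite{MRT}, Theorem 2.6) then proved $\mu\ge ch_{out}^2/d^2$, together with an edge version.

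Several improvements followed, all valid for vertex-transitive graphs. Hu and Liu \cite{HL} obtained $\mu\ge ch_{out}^2/d$. Li and Liu \cite{LL} obtained $\mu\ge\min\{2/d,\,(\sqrt3-1)^2h^2/8\}$, and Saha \cite{Saha} obtained $\mu\ge c(1-\lambda_2)/d$. The strongest result we know of is due to Ding, Hu, Liu and Zhou (\cite{DHLZ}, Theorem 1.2):
\begin{equation}\label{eq_DHLZ}
\mu\ge\min\Big\{\frac2d,\ \frac{1-\lambda_2}{4}\Big\}.
\end{equation}
They also show that the power of $d$ in the bound of Hu and Liu is correct. Combined with the Cheeger inequalities for edge and vertex expansion \cite{Alon}, inequality \eqref{eq_DHLZ} gives $\mu\ge\min\{2/d,\,h^2/8\}$, and it gives $\mu\ge ch_{out}^2/d$ with $c$ tending to $1/16$ from below as $h_{out}\to0$.

The orders of magnitude are therefore known, and our subject is the optimal bound itself. We prove (Theorem \ref{thm_main}) that once $h_{out}$ is below an absolute constant $h_0$,
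\begin{equation}\label{eq_sharp}
d\mu\ \ge\ 4\sin^2\frac{\pi\eta}{8},\qquad\text{where }\ \eta:=\frac{2\lfloor n/2\rfloor}{n}\,h_{out}.
\end{equation}
In particular $\mu\ge(\frac{\pi^2}{16}-o(1))h_{out}^2/d$ as $h_{out}\to0$. For the edge expansion we prove (Theorem \ref{thm_edge}) that $\mu\ge\min\{2/d,\,h^2/2\}$ always, and that $\mu\ge\min\{2/d,\,(\frac{\pi^2}{8}-o(1))h^2\}$ as $h\to0$. Both asymptotic constants are $\pi^2$ times the ones above.

Our $h_0$ is extremely small. For larger $h_{out}$ we prove \eqref{eq_sharp} for many groups but not for all of them. The bound we obtain with no restriction is $\mu\ge h_{out}^2/(8d)$.

\medskip

The proofs run as follows. The eigenfunctions of $\lambda_n$ place the vertices on a sphere in $\R^m$, with neighbors nearly antipodal. This embedding is standard (see \cite{LOG}). The idea of separating $m=1$ from $m\ge2$, and of multiplying eigenfunctions in the second case, comes from \cite{BGGT,LL}. The tensor square of the embedding was used in \cite{BHSV,DHLZ} to pass from the bottom of the spectrum to the top.

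We do not pass through $\lambda_2$. Instead we construct nearly balanced cuts directly, in a way that depends on $m$. For $m=2$ the vertices lie on polygons, and we cut these exactly. For large $m$ we cut the tensor square by a random hyperplane, as in Goemans and Williamson \cite{GW}; Gaussian eigenvectors of transitive graphs were used in a similar way by Harangi and Vir\'ag \cite{HV}. For the remaining $m$ a random cut can be too unbalanced. There we use Jordan's theorem on finite linear groups, in the spirit of Turing \cite{Turing}, to find two orthogonal eigenfunctions of nearly constant modulus. Their product gives a cut that beats \eqref{eq_sharp} by a constant factor.

\medskip

Examples \ref{ex_cycle} and \ref{ex_product} show that \eqref{eq_sharp} is an equality for infinitely many Cayley graphs of each degree $d\ge2$. Examples \ref{ex_cycle} and \ref{ex_dense} show that the constants in the edge bounds are optimal.

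\subsection{Notations}

Throughout, $G=(V,E)$ is a finite, simple, connected, non-bipartite, vertex-transitive graph with $n$ vertices and degree $d$. Thus $\mu=1+\lambda_n>0$. For $S\subset V$, let $\partial S$ be the set of edges between $S$ and its complement $S^C$, and let $\partial_{out}S$ be the set of vertices of $S^C$ with a neighbor in $S$. The edge and vertex expansions are
$$h=\min_{0<|S|\le n/2}\frac{|\partial S|}{d|S|},\qquad h_{out}=\min_{0<|S|\le n/2}\frac{|\partial_{out}S|}{|S|}.$$
We have $h\le1$ and $h_{out}\le\lceil n/2\rceil/\lfloor n/2\rfloor$. The quantity $\eta$ in \eqref{eq_sharp} equals $h_{out}$ when $n$ is even, and always satisfies
$$(1-\tfrac1n)h_{out}\le\eta\le\min\{h_{out},\tfrac43\}.$$
So the right side of \eqref{eq_sharp} is at most $1$, and \eqref{eq_sharp} holds whenever $\sqrt{d\mu}\ge\pi\eta/4$.

We write $b(S)=|\partial_{out}S|/n$, and call $\phi(S)=\big|2|S|/n-1\big|$ the \emph{imbalance} of $S$. The symbols $\E_x$, $\E_{x,y}$ and $\E_{x\sim y}$ denote averages over vertices, over ordered pairs of vertices, and over ordered edges. Functions on $V$ carry the inner product $\E_x f(x)\overline{g(x)}$.

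\section{Results}

\subsection{General results}

The two lemmas of this section do not use transitivity. The first measures the cost of using an unbalanced set.

\begin{lemma}\label{lem_sets}
Let $S\subset V$ have imbalance $\phi$. Then
\begin{enumerate}
\item $|\partial S|/|E|\ge h(1-\phi)$;
\item $b(S)\ge\dfrac{h_{out}(1-\phi)}{2(1+h_{out})}$;
\item $2\big(b(S)+b(S^C)\big)\ge\max\Big\{h_{out}(1-\phi)\dfrac{2+h_{out}}{1+h_{out}},\ \ \eta(2-\phi)-\phi-\dfrac1n\Big\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The smaller of $S$ and $S^C$ has $(1-\phi)n/2$ vertices, and $|E|=dn/2$. This gives Item 1. It also gives $b(S)\ge h_{out}(1-\phi)/2$ when $|S|\le n/2$.

Suppose $|S|\ge n/2$. The set $V-(S\cup\partial_{out}S)$ has at most $n/2$ vertices, and its outer boundary lies in $\partial_{out}S$. Hence $b(S)\ge h_{out}\big(\frac{1-\phi}2-b(S)\big)$, which completes Item 2. Moreover, a subset of $S$ of size $\lfloor n/2\rfloor$ shows that $|S\cup\partial_{out}S|\ge(1+h_{out})\lfloor n/2\rfloor$. Hence $2b(S)\ge\eta-\phi-\frac1n$. Adding either of these two bounds to $2b(S^C)\ge h_{out}(1-\phi)\ge\eta(1-\phi)$ gives Item 3.
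\end{proof}

The second lemma concerns random hyperplane cuts. Its first item is classical (see \cite{GW}).

\begin{lemma}\label{lem_gauss}
Let $\Phi(x)$, $x\in V$, be unit vectors in a Euclidean space, and put $\rho_{xy}=\langle\Phi(x),\Phi(y)\rangle$. Let $Z$ be a standard Gaussian vector and $S=\{x:\langle Z,\Phi(x)\rangle>0\}$.
\begin{enumerate}
\item $S$ separates $x$ from $y$ with probability $\frac1\pi\arccos\rho_{xy}$.
\item $\Pr(x\in\partial_{out}S)\le\frac59\big(\frac12\sum_{y\sim x}(1-\rho_{xy})\big)^{1/2}$.
\item Suppose $\E_x\Phi(x)=0$ and $\rho_{xy}\ge-\kappa$ for all $x,y$, where $0\le\kappa\le\frac12$. Then $\E\,\phi(S)\le\min\big\{\frac13,\sqrt{(1-2/\pi)\kappa}\big\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g(x)=\langle Z,\Phi(x)\rangle$ and $\alpha=\arccos\rho_{xy}$. In polar coordinates, $(g(x),g(y))$ is distributed as $(-r\sin\psi,\ r\sin(\alpha-\psi))$, where $\psi$ is a uniform angle, $r$ is independent of $\psi$, and $\Pr(r\ge s)=e^{-s^2/2}$. The event $g(x)<0<g(y)$ is the event $0<\psi<\alpha$. This gives Item 1.

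For $t>0$, the inequality $we^{-w^2/2}\le e^{-1/2}$ gives
$$\Pr\big(g(x)\le-t,\ g(y)>0\big)=\frac1{2\pi}\int_0^\alpha e^{-t^2/(2\sin^2\psi)}\,d\psi\le\frac1{2\pi}\int_0^\alpha\frac{\sin\psi}{t\sqrt e}\,d\psi=\frac{1-\rho_{xy}}{2\pi t\sqrt e}.$$
If $x\in\partial_{out}S$, then either $-t<g(x)\le0$, or the event just estimated occurs for some $y\sim x$. Therefore
$$\Pr(x\in\partial_{out}S)\le\frac t{\sqrt{2\pi}}+\frac1{2\pi t\sqrt e}\sum_{y\sim x}(1-\rho_{xy}).$$
Minimizing over $t$ and using $\pi\sqrt{2\pi e}>3.6^2$ gives Item 2.

By Item 1, $\E\,\phi(S)^2=\E_{x,y}\frac2\pi\arcsin\rho_{xy}$. In the setting of Item 3 we have $\E_{x,y}\rho_{xy}=0$, so by Cauchy--Schwarz it suffices to check that on $[-\kappa,1]$,
$$\tfrac2\pi\arcsin\rho\le\rho+(1-\tfrac2\pi)\kappa\qquad\text{and}\qquad\tfrac2\pi\arcsin\rho\le\tfrac19+\tfrac89\rho.$$
For $\rho\ge0$ both follow from $\frac2\pi\arcsin\rho\le\rho$. For $\rho<0$ the first follows from $\arcsin\rho\le\rho$. The second is an equality at $\rho=-\frac12$, and on $[-\frac12,0]$ its left side has slope at most $4/(\pi\sqrt3)<\frac89$.
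\end{proof}

\subsection{Results for Cayley and vertex-transitive graphs}

Fix a transitive group $\Gamma$ of automorphisms of $G$, and a nonzero $\Gamma$-invariant subspace $W$ of the real eigenspace of $\lambda_n$. Let $f_1,\dots,f_m$ be an orthonormal basis of $W$, and set
$$F(x)=m^{-1/2}\big(f_1(x),\dots,f_m(x)\big)\in\R^m.$$
There is a representation $R:\Gamma\to O(m)$ with $F(\gamma x)=R(\gamma)F(x)$. Orthonormality gives $\E_xF(x)F(x)^T=I/m$, so by transitivity $|F(x)|=1$ for all $x$. For $x\sim y$, let $\theta_{xy}\in[0,\pi]$ be the angle between $F(x)$ and $-F(y)$. The eigenvalue equation says that for every $x$,
\begin{equation}\label{eq_energy}
\sum_{y\sim x}-F(y)=d(1-\mu)F(x),\qquad\text{and hence}\qquad\sum_{y\sim x}(1-\cos\theta_{xy})=d\mu.
\end{equation}
If $m=1$, every $\theta_{xy}$ is $0$ or $\pi$. Then $d\mu$ is a positive even integer, so $\mu\ge2/d$, as observed in \cite{LL}.

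If $m=2$, we identify $\R^2$ with $\C$ and put $a(x)=\arg F(x)\in\R/\pi\Z$. Let $\Gamma_0$ be the subgroup, of index at most $2$, on which $\det R=1$. It acts on the values of $a$ by translations, and these form a cyclic group generated by $\omega=\pi/N$ for some integer $N\ge1$. On $V$ the group $\Gamma_0$ has one orbit or two orbits of equal size. On each orbit, $a$ is equidistributed over a coset of $\omega\Z$.

\begin{theorem}\label{thm_plane}
If $m\le2$, then \eqref{eq_sharp} holds.
\end{theorem}

\begin{proof}
We may assume $d\mu<1$, so $m=2$. Define $\theta\in(0,\pi/3)$ by $d\mu=2(1-\cos\theta)$. The goal is $\eta\le4\theta/\pi$. We will use that for $0\le\sigma<\pi/2$,
\begin{equation}\label{eq_compare}
d\mu\ge2(1-\cos\sigma)\ \Rightarrow\ \sigma\le\theta,\qquad\quad d\mu\ge4(1-\cos\sigma)\ \Rightarrow\ \sqrt2\,\sigma\le\theta.
\end{equation}
The second implication follows from $\sin(\sqrt2\,\sigma/2)\le\sqrt2\sin(\sigma/2)$.

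By \eqref{eq_energy}, every $\theta_{xy}$ is less than $\pi/2$. Define the \emph{step} $\delta(x,y)\in(-\frac\pi2,\frac\pi2)$ of an ordered edge by $-F(y)=e^{i\delta(x,y)}F(x)$. Then $|\delta(x,y)|=\theta_{xy}$, $\delta(y,x)=-\delta(x,y)$ and $a(y)=a(x)+\delta(x,y)$. Steps are preserved by $\Gamma_0$ and negated by the other elements of $\Gamma$. Consequently, the steps from $x$ to its neighbors in its own $\Gamma_0$-orbit form a multiset of multiples of $\omega$ that is symmetric about $0$ and independent of $x$. Let $j\omega$ be its largest element, with $j=0$ if it is empty.

\medskip
\emph{Case 1: $\Gamma_0$ is transitive.} Here $j\ge1$, because $\mu>0$. Let $r$ be the multiplicity of the step $j\omega$. By \eqref{eq_energy}, $d\mu\ge2r(1-\cos j\omega)$. In particular $j\omega\le\theta<\pi/3$, so $N\ge4$. List the fibers of $a$ in cyclic order as $V_i$, $i\in\Z/N\Z$. Each has $n/N$ vertices. Put $k=\lfloor N/2\rfloor$.

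If $r=1$, let $S=V_1\cup\dots\cup V_k\cup T$, where $T\subset V_{k+1}$ is chosen so that $|S|=\lfloor n/2\rfloor$. Apart from at most one neighbor of each vertex of $T$, the set $S\cup\partial_{out}S$ lies in $V_{1-j}\cup\dots\cup V_{k+j}$. So $|\partial_{out}S|\le2jn/N$, and
$$\eta\le2b(S)\le\frac{4j\omega}\pi\le\frac{4\theta}\pi.$$
If $r\ge2$, then $\sqrt2\,j\omega\le\theta$ by \eqref{eq_compare}. The set $V_1\cup\dots\cup V_k$ now gives
$$\eta\le h_{out}\le\frac{2j}k\le\frac N{N-1}\cdot\frac{4j\omega}\pi\le\frac43\cdot\frac{4j\omega}\pi\le\frac{4\theta}\pi.$$

\medskip
\emph{Case 2: $\Gamma_0$ has two orbits $V^+$ and $V^-$.} A vertex $x\in V^+$ has neighbors in $V^-$, since $G$ is connected. The steps to these neighbors are congruent modulo $\omega$, and they do not depend on $x$. Let $u$ be the largest and $-v$ the smallest, so that $u+v=l\omega$ for an integer $l\ge0$.

By \eqref{eq_energy}, $\sum_{y\sim x}\sin\delta(x,y)=0$, and the terms with $y\in V^+$ cancel. So $u$ and $v$ are both positive or both zero. Using \eqref{eq_energy} again, and the convexity of $1-\cos$ on $[0,\pi/2]$,
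$$d\mu\ge2(1-\cos j\omega)+(1-\cos u)+(1-\cos v)\ge2(1-\cos j\omega)+2\big(1-\cos\tfrac{l\omega}2\big).$$
Put $K=\max\{2j,l\}$, which is positive because $\mu>0$. By \eqref{eq_compare} we have $K\omega/2\le\theta$, and even $\sqrt2\,K\omega/2\le\theta$ if $l=2j$.

We now interleave the two orbits. Let $l'$ be the odd number among $l$ and $l+1$, and fix $a_0\in a(V^+)$. Define $P:V\to\Z/2N\Z$ by
$$P(x)=\frac{2(a(x)-a_0)}\omega\ \text{ on }V^+,\qquad P(y)=\frac{2(a(y)-a_0-u)}\omega+l'\ \text{ on }V^-.$$
Then $P$ is even on $V^+$ and odd on $V^-$, and each fiber has $n/(2N)$ vertices. Along an edge inside an orbit, $P$ changes by at most $2j$. Along an edge from $V^+$ to $V^-$, it changes by an amount in $[l'-2l,\,l']$. So the changes along the edges leaving any one vertex lie in an interval that contains $0$ and has length
$$B=\max\{2j,l'\}+\max\{2j,2l-l'\}.$$
Each set $S_t=P^{-1}(\{t+1,\dots,t+N\})$ has $n/2$ vertices. A given vertex lies in $\partial_{out}S_t$ for at most $B$ of the $2N$ values of $t$. Averaging over $t$ gives $\eta\le B/N=B\omega/\pi$.

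If $l\ne2j$, then checking the two parities of $l$ shows that $B=2K$. If $l=2j$, then $K\ge2$ and $B=2K+1<\sqrt2\cdot2K$. In both cases $B\omega\le4\theta$, as required.
\end{proof}

For $m\ge2$ we apply Lemma \ref{lem_gauss} to the unit vectors
$$\Phi(x)=\sqrt{\tfrac m{m-1}}\,\big(F(x)F(x)^T-I/m\big)$$
in the space of traceless symmetric matrices, and call the resulting set $S$ the \emph{quadric cut}. Here $\E_x\Phi(x)=0$, and
\begin{equation}\label{eq_rho}
\rho_{xy}=\frac{m\langle F(x),F(y)\rangle^2-1}{m-1}\ge-\frac1{m-1},\qquad\quad1-\rho_{xy}=\frac m{m-1}\sin^2\theta_{xy}\ \text{ for }x\sim y.
\end{equation}
Write $\bar\phi=\E\,\phi(S)$. We claim that
\begin{equation}\label{eq_imbalance}
\bar\phi\le\min\Big\{\frac13,\ \sqrt{\frac{1-2/\pi}{m-1}}\Big\}.
\end{equation}
For $m\ge3$ this is Item 3 of Lemma \ref{lem_gauss}. For $m=2$, the set $S$ is the preimage under $a$ of a uniformly random arc of length $\pi/2$. So almost surely $\phi(S)=0$ if $N$ is even, and $\phi(S)\le1/N$ if $N$ is odd. If $N=1$, then $\Phi$ takes at most two values and has mean zero. It therefore takes two opposite values equally often, and again $\phi(S)=0$. This proves \eqref{eq_imbalance}.

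\begin{theorem}\label{thm_large}
If $m\ge3$ and $h_{out}\le\frac54$, then $d\mu\ge h_{out}^2/8$. If $m\ge300$, then \eqref{eq_sharp} holds.
\end{theorem}

\begin{proof}
By \eqref{eq_energy}, \eqref{eq_rho} and $\sin^2\theta\le2(1-\cos\theta)$, we have $\frac12\sum_{y\sim x}(1-\rho_{xy})\le\frac m{m-1}d\mu$. The quadric cut has the same distribution as its complement. So Item 2 of Lemma \ref{lem_gauss} and Item 3 of Lemma \ref{lem_sets} give
\begin{equation}\label{eq_quadric}
\frac{20}9\sqrt{\frac m{m-1}\,d\mu}\ \ge\ \max\Big\{h_{out}(1-\bar\phi)\frac{2+h_{out}}{1+h_{out}},\ \ \eta(2-\bar\phi)-\bar\phi-\frac1n\Big\}.
\end{equation}
If $m\ge3$ and $h_{out}\le\frac54$, the first term of the maximum is at least $\frac23\cdot\frac{13}9h_{out}$. Hence $d\mu\ge\frac23(\frac{13}{30})^2h_{out}^2>h_{out}^2/8$.

If $m\ge300$, then $\bar\phi\le0.035$ and $n\ge300$. For $h_{out}\le\frac15$, the first term is at least $0.965\cdot\frac{11}6h_{out}\ge1.76\,\eta$. For $h_{out}\ge\frac15$, we have $\eta\ge0.199$, so $\bar\phi+\frac1n\le\frac15\eta$ and the second term is at least $1.76\,\eta$. The left side of \eqref{eq_quadric} is at most $2.23\sqrt{d\mu}$. Since $1.76/2.23>\pi/4$, we get $\sqrt{d\mu}\ge\pi\eta/4$.
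\end{proof}

For the remaining dimensions we need Jordan's theorem \cite{Jordan}: \emph{for each $m$ there is an integer $J(m)$ such that every finite subgroup of $GL_m(\C)$ has an abelian subgroup of index at most $J(m)$.} Put $\tau(m,\ep)=\ep/(8mJ(m))$.

A unit vector $z$ in the complexification $W_\C$ has the form $\sqrt m\sum_ic_iF_i$ with $\sum_i|c_i|^2=1$, and it is an eigenfunction for $\lambda_n$. Therefore
\begin{equation}\label{eq_z}
|z(x)|\le\sqrt m,\qquad|z(x)+z(y)|\le\sqrt m\,|F(x)+F(y)|,\qquad\E_{x\sim y}|z(x)+z(y)|^2=2\mu.
\end{equation}

\begin{lemma}\label{lem_jordan}
Let $0<\ep\le\frac12$ and $\tau=\tau(m,\ep)$. Suppose that the edges with $|F(x)+F(y)|\le\tau$ form a connected spanning subgraph of $G$. Then $W_\C$ has an orthonormal basis $\mathcal B$ of nowhere vanishing functions, closed under complex conjugation, with the following properties.
\begin{enumerate}
\item For $z\in\mathcal B$ and $x\sim y$, the angle $\alpha_z(x,y)=\arg(-z(y)/z(x))\in(-\pi,\pi]$ satisfies $|\alpha_z(x,y)|\le\Delta+\Delta^2$, where $\Delta=|z(x)+z(y)|/(1-\ep)$.
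\item If $z,w\in\mathcal B$ and $w\ne\bar z$, then for every $t$ the set
$$S_t=\{x:\arg(z(x)w(x))\in[t,t+\pi)\bmod2\pi\}$$
has imbalance at most $\ep$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J=J(m)$, and let $\Gamma_1\le\Gamma$ be the preimage of an abelian subgroup of $R(\Gamma)$ of index at most $J$. Then $\Gamma_1$ has at most $J$ orbits on $V$. The space $W$ is an orthogonal sum of $\Gamma_1$-invariant lines and of invariant planes on which $\Gamma_1$ acts by rotations. Form $\mathcal B$ by taking a unit vector from each line, and $(f\pm if')/\sqrt2$ from each plane with orthonormal basis $f,f'$. Each $z\in\mathcal B$ satisfies $z(\gamma x)=\chi_z(\gamma)z(x)$ for a character $\chi_z$ of $\Gamma_1$.

Call an edge \emph{short} if $|F(x)+F(y)|\le\tau$. Since the short edges connect $V$, a function that takes at most $L$ values and changes by at most $s$ along short edges has a range of diameter at most $Ls$. We use this twice.

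First, $|z|$ takes at most $J$ values, and by \eqref{eq_z} it changes by at most $\sqrt m\,\tau$ along short edges. As $\max|z|\ge1$, we get $|z|\ge1-J\sqrt m\,\tau\ge1-\ep$ everywhere. So for every edge, writing $\alpha=|\alpha_z(x,y)|$,
$$|z(x)+z(y)|\ge2\sqrt{|z(x)||z(y)|}\,\sin\tfrac\alpha2\ge2(1-\ep)\sin\tfrac\alpha2.$$
Item 1 follows, because $\alpha\le2\sin\frac\alpha2+(2\sin\frac\alpha2)^2$ on $[0,\pi]$.

Second, let $\zeta=zw$, and let the image of $\chi_z\chi_w$ have order $M$. On each $\Gamma_1$-orbit, $\zeta$ is equidistributed over a regular $M$-gon centered at $0$. Thus $\zeta$ takes at most $JM$ values, and $\phi(S_t)\le1/M$. Since
$$\zeta(x)-\zeta(y)=(z(x)+z(y))\,w(x)-z(y)\,(w(x)+w(y)),$$
the function $\zeta$ changes by at most $2m\tau$ along short edges. On the other hand $|\zeta|\ge\frac14$, and $\E_x\zeta(x)=0$ because $z$ is orthogonal to $\bar w$. So the range of $\zeta$ has diameter at least $\frac14$. Hence $JM\cdot2m\tau\ge\frac14$, that is, $1/M\le\ep$.
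\end{proof}

\begin{theorem}\label{thm_middle}
Let $h_0=\frac12\min_{3\le m<300}\tau(m,0.01)$. If $3\le m<300$ and $h_{out}\le h_0$, then \eqref{eq_sharp} holds.
\end{theorem}

\begin{proof}
Suppose not. Then $\sqrt{d\mu}<\pi h_{out}/4$. By \eqref{eq_energy}, every edge has $|F(x)+F(y)|\le\sqrt{2d\mu}\le\tau(m,0.01)$, so Lemma \ref{lem_jordan} applies with $\ep=0.01$. For $z\in\mathcal B$ and every edge we have $|z(x)+z(y)|\le0.01$, and therefore $|\alpha_z(x,y)|\le1.1\,|z(x)+z(y)|$. By \eqref{eq_z},
$$\E_x\sum_{y\sim x}\alpha_z(x,y)^2\le1.21\cdot2d\mu.$$
Since $m\ge3$, there are $z,w\in\mathcal B$ with $w\notin\{z,\bar z\}$. Replacing $w$ by $\bar w$ negates $\alpha_w$. So we may assume that $\E_{x\sim y}\alpha_z\alpha_w\le0$, and then $\delta=\alpha_z+\alpha_w$ satisfies
$$\E_x\sum_{y\sim x}\delta(x,y)^2\le1.21\cdot4d\mu.$$
Along the edge $(x,y)$, the argument of $zw$ changes by $\delta(x,y)$. Let $\delta_\pm(x)=\max\{0,\max_{y\sim x}\pm\delta(x,y)\}$. For $t$ uniform in $[0,2\pi)$,
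$$\Pr(x\in\partial_{out}S_t)\le\frac{\delta_+(x)+\delta_-(x)}{2\pi}\le\frac1{2\pi}\Big(2\sum_{y\sim x}\delta(x,y)^2\Big)^{1/2}.$$
Averaging over $x$ gives $\E_t\,b(S_t)\le1.1\sqrt{2d\mu}/\pi$. But $\phi(S_t)\le0.01$ and $h_{out}\le0.01$, so Item 2 of Lemma \ref{lem_sets} gives $b(S_t)\ge0.49\,h_{out}$ for all $t$. Thus $h_{out}\le3.2\sqrt{d\mu}/\pi$, a contradiction.
\end{proof}

Together these three theorems give our main result.

\begin{theorem}\label{thm_main}
Let $G$ be a connected non-bipartite vertex-transitive graph with $n$ vertices and degree $d$.
\begin{enumerate}
\item There is an absolute constant $h_0>0$ such that if $h_{out}\le h_0$, then
$$1+\lambda_n\ge\frac4d\sin^2\Big(\frac\pi4\cdot\frac{\lfloor n/2\rfloor}n\,h_{out}\Big).$$
\item The same inequality holds for every value of $h_{out}$ if some transitive group of automorphisms of $G$ has no irreducible real representation of dimension $m$ with $3\le m<300$.
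\item In all cases, $1+\lambda_n\ge h_{out}^2/(8d)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Item 1 combines Theorems \ref{thm_plane}, \ref{thm_large} and \ref{thm_middle}. For Item 2, choose $W$ irreducible under the given group, and apply Theorem \ref{thm_plane} or \ref{thm_large}.

For Item 3, suppose first that $m\le2$. Since $\sin x\ge3x/\pi$ on $[0,\pi/6]$, Theorem \ref{thm_plane} gives $\sqrt{d\mu}\ge\frac34\eta\ge\frac12h_{out}$. If $m\ge3$ and $h_{out}\le\frac54$, apply Theorem \ref{thm_large}. Finally, $h_{out}>\frac54$ forces $n\in\{3,5,7\}$. A transitive group of prime degree $n$ contains an $n$-cycle, so we may then take $\Gamma$ cyclic and $W$ irreducible, which gives $m\le2$.
\end{proof}

\begin{remark}
Since $h_{out}\ge2/n$, we have $\eta\ge(1-h_{out}/2)h_{out}$. So Item 1 implies $\mu\ge\big(\frac{\pi^2}{16}-O(h_{out})\big)h_{out}^2/d$ with an absolute implied constant. Item 2 covers all connected non-bipartite Cayley graphs of abelian groups, of dihedral groups, of $S_k$ and $A_k$ for $k>300$, and of $PSL_2(p)$ for primes $p>600$.
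\end{remark}

The same cuts settle the constants for edge expansion.

\begin{theorem}\label{thm_edge}
Let $G$ be a connected non-bipartite vertex-transitive graph of degree $d$.
\begin{enumerate}
\item $1+\lambda_n\ge\min\big\{\frac2d,\ 1-\cos\frac{\pi h}3\big\}\ge\min\big\{\frac2d,\ \frac{h^2}2\big\}$.
\item For every $c<\pi^2/8$ there is $h_c>0$, depending only on $c$, such that $1+\lambda_n\ge\min\big\{\frac2d,\ ch^2\big\}$ whenever $h\le h_c$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $m=1$ then $\mu\ge2/d$, so assume $m\ge2$. Let $\theta'_{xy}=\min\{\theta_{xy},\pi-\theta_{xy}\}$, and let $\bar\theta=\E_{x\sim y}\theta'_{xy}\in[0,\pi/2]$. By \eqref{eq_energy} and convexity, $\mu\ge1-\cos\bar\theta$. By \eqref{eq_rho}, $\rho_{xy}\ge\cos2\theta'_{xy}$, so the quadric cut separates the edge $xy$ with probability at most $2\theta'_{xy}/\pi$. Item 1 of Lemma \ref{lem_sets} now gives
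\begin{equation}\label{eq_edge}
h(1-\bar\phi)\le2\bar\theta/\pi.
\end{equation}
As $\bar\phi\le\frac13$, we get $\bar\theta\ge\pi h/3$. Also $1-\cos\frac{\pi h}3=2\sin^2\frac{\pi h}6\ge h^2/2$. This proves Item 1.

For Item 2, fix $0<\ep\le\frac12$. We may assume $\mu\le2h^2$, and that $h$ is small in terms of $\ep$. If $m>1+\ep^{-2}$, then $\bar\phi\le\ep$, and \eqref{eq_edge} gives
$$(1-\ep)h\le\tfrac2\pi\arccos(1-\mu)=\tfrac2\pi\sqrt{2\mu}+O(\mu).$$

Suppose instead that $m\le1+\ep^{-2}$, and put $\tau=\tau(m,\ep)$. By \eqref{eq_energy}, each vertex lies on at most $2d\mu/\tau^2$ edges with $|F(x)+F(y)|>\tau$. If the other edges did not connect $V$, their smallest component would show that $h\le2\mu/\tau^2\le4h^2/\tau^2$, which is false for small $h$. So Lemma \ref{lem_jordan} applies. Choose $z,w\in\mathcal B$ with $w\ne\bar z$, allowing $w=z$. For uniform $t$, the set $S_t$ separates an edge with probability at most $(|\alpha_z|+|\alpha_w|)/\pi$. By Lemmas \ref{lem_sets} and \ref{lem_jordan}, \eqref{eq_z} and Cauchy--Schwarz,
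$$(1-\ep)h\le\frac2\pi\Big(\frac{\sqrt{2\mu}}{1-\ep}+8\mu\Big).$$

In both cases $\sqrt{2\mu}\ge\frac\pi2(1-\ep)^2h-O(h^2)$ with an absolute implied constant. Choosing $\ep$ with $(1-\ep)^4\pi^2/8>c$ completes the proof.
\end{proof}

\subsection{Examples}

Odd cycles already served in \cite{MRT} to show that the exponent of $h_{out}$ is correct. They turn out to be exactly extremal.

\begin{example}\label{ex_cycle}
Every odd cycle gives equality in \eqref{eq_sharp}. The constants $\frac12$ and $\frac{\pi^2}8$ in Theorem \ref{thm_edge} cannot be increased.
\end{example}

\begin{proof}
For the cycle of length $n=2k+1$ we have $h_{out}=2/k$, $h=1/k$ and $\mu=1-\cos(\pi/n)$. So $\eta=4/n$ and $d\mu=4\sin^2\frac\pi{2n}=4\sin^2\frac{\pi\eta}8$. For $k=1$ we have $\mu=h^2/2<2/d$, and as $k\to\infty$ we have $\mu/h^2\to\pi^2/8$.
\end{proof}

Equality also occurs in every larger degree.

\begin{example}\label{ex_product}
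Let $d\ge3$ and $r=d-2$, and let $\ell>8r$ be odd. Let $G$ be the Cayley graph of $\Z_\ell\times\Z_{2r}$ generated by $(\pm1,0)$ and the elements $(0,s)$ with $s$ odd. Then $h_{out}=4/\ell$, and equality holds in \eqref{eq_sharp}.
\end{example}

\begin{proof}
The graph is the Cartesian product of $C_\ell$ and $K_{r,r}$, so it has degree $d$ and $d\mu=4\sin^2\frac\pi{2\ell}$. Its order $2r\ell$ is even, so Item 2 of Theorem \ref{thm_main} gives $h_{out}\le4/\ell$.

Suppose that $0<|S|\le r\ell$ and $|\partial_{out}S|<4|S|/\ell\le4r$. One of the $2r$ copies of $C_\ell$, say $C$, has at most one vertex in $\partial_{out}S$. Let $U$ be the union of $C-\partial_{out}S$ and all the copies of $K_{r,r}$ that avoid $\partial_{out}S$. Then $U$ is connected and avoids $\partial_{out}S$, so it lies inside $S$ or is disjoint from $S$. In the first case $|S|>2r(\ell-4r)>r\ell$. In the second case $|S|\le2r|\partial_{out}S|<8r|S|/\ell<|S|$. Both are impossible, so $h_{out}=4/\ell$.
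\end{proof}

The last example, an instance of a construction in \cite{MRT}, explains the term $2/d$.

\begin{example}\label{ex_dense}
For each odd $d\ge3$ there is a non-bipartite Cayley graph of degree $d$ with $\mu=2/d$ and $h\ge\frac13$.
\end{example}

\begin{proof}
Let $d=2r+1$, and generate $\Z_{4r}$ by the odd residues together with $2r$. The eigenvalues are $1$, $-1+2/d$ and numbers $\pm1/d$. So $\mu=2/d$ and $h\ge(1-\lambda_2)/2\ge\frac13$.
\end{proof}

\section{Open Questions}

\begin{itemize}
\item Does \eqref{eq_sharp} hold for every connected non-bipartite vertex-transitive graph? We expect so, but have not proved it. In a counterexample $h_{out}$ would exceed $h_0$, and every nonzero invariant subspace of the eigenspace of $\lambda_n$ would have dimension between $3$ and $299$. A positive answer would raise the constant $\frac18$ in Item 3 of Theorem \ref{thm_main} to $\frac14$, the value for the triangle.

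\item Is $\mu\ge\min\{2/d,\ 1-\cos\frac{\pi h}{2+h}\}$ always true? This bound is attained by all odd cycles, and it would contain both items of Theorem \ref{thm_edge}.

\item Inequality \eqref{eq_DHLZ} also holds for Cayley sum graphs \cite{DHLZ}. Our use of Jordan's theorem, and our treatment of $m=2$, rely on a transitive group of automorphisms, which these graphs may lack. What are the optimal constants for them?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Alon} N. Alon, Eigenvalues and expanders, \emph{Combinatorica} 6 (1986), 83--96.

\bibitem{Biswas} A. Biswas, On a Cheeger type inequality in Cayley graphs of finite groups, \emph{European J. Combin.} 81 (2019), 298--308.

\bibitem{BS} A. Biswas and J. P. Saha, A Cheeger type inequality in finite Cayley sum graphs, arXiv:1907.07710.

\bibitem{BGGT} E. Breuillard, B. Green, R. Guralnick and T. Tao, Expansion in finite simple groups of Lie type, \emph{J. Eur. Math. Soc.} 17 (2015), 1367--1434.

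\bibitem{BHSV} R.-D. Buhai, Y. Hua, D. Steurer and A. V\'ari-Kakas, Finding colorings in one-sided expanders, arXiv:2508.02825.

\bibitem{DHLZ} Y. Ding, C. Hu, S. Liu and C. Zhou, Comparing lower and upper spectral gaps of nonnegative symmetric matrices, arXiv:2611.24742.

\bibitem{GW} M. X. Goemans and D. P. Williamson, Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming, \emph{J. ACM} 42 (1995), 1115--1145.

\bibitem{HV} V. Harangi and B. Vir\'ag, Independence ratio and random eigenvectors in transitive graphs, \emph{Ann. Probab.} 43 (2015), 2810--2840.

\bibitem{HL} C. Hu and S. Liu, Vertex isoperimetry on signed graphs and spectra of non-bipartite Cayley and Cayley sum graphs, arXiv:2306.05306.

\bibitem{Jordan} C. Jordan, M\'emoire sur les \'equations diff\'erentielles lin\'eaires \`a int\'egrale alg\'ebrique, \emph{J. Reine Angew. Math.} 84 (1878), 89--215.

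\bibitem{LL} W. Li and S. Liu, On the nontrivial extremal eigenvalues of graphs, arXiv:2310.17520.

\bibitem{LOG} R. Lyons and S. Oveis Gharan, Sharp bounds on random walk eigenvalues via spectral embedding, arXiv:1211.0589.

\bibitem{MRT} N. Moorman, P. Ralli and P. Tetali, On the bipartiteness constant and expansion of Cayley graphs, \emph{European J. Combin.} 103 (2022).

\bibitem{Saha} J. P. Saha, On the spectral gap of Cayley graphs, arXiv:2312.06604.

\bibitem{Turing} A. M. Turing, Finite approximations to Lie groups, \emph{Ann. of Math.} 39 (1938), 105--111.

\end{thebibliography}

\end{document}
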